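\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\MM{\mathbb M}
\newcommand\HH{\mathcal H}
\newcommand\ep{\varepsilon}
\newcommand\db{\bar\partial}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\wh{\widehat}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{Janossy densities at the spectral edge under local hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unitary ensembles whose equilibrium density vanishes like a square root at the right edge, with no condition on the rest of the equilibrium measure. For H\"older continuous potentials, we show that the Janossy kernel has its universal limit if and only if the potential is affine up to an error $o(|t|^{3/2})$ at distance $t$ from the edge. For potentials that are $C^s$ near the edge, $s>3/2$, and merely continuous elsewhere, we obtain after recentering the rate $n^{1-2s/3}$ for $s<5/2$ and $n^{-2/3}$ for $s>5/2$, together with Berry--Esseen bounds for the largest eigenvalues. Both rates are optimal. The recentering is needed even for regular polynomial potentials.
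\end{abstract}

\section{Introduction}

Give the $n\times n$ Hermitian matrices the law $Z_n^{-1}e^{-n\tr V(M)}dM$, where
\begin{equation}\label{H1}
V:\R\to\R \text{ is continuous},\qquad \lim_{|x|\to\infty}\frac{V(x)}{\log(1+x^2)}=+\infty .
\end{equation}
The eigenvalues $\lambda_1>\dots>\lambda_n$ form a determinantal process with kernel
\begin{equation}\label{CD}
K_n(x,y)=\sqrt{w_n(x)w_n(y)}\,\sum_{j=0}^{n-1}p_j(x)p_j(y),\qquad w_n=e^{-nV},
\end{equation}
the $p_j$ being the orthonormal polynomials for $w_n$. For a half-line $\Gamma$, the Janossy density of the event that the eigenvalues in $\Gamma$ are precisely $x_1,\dots,x_k$ is
\[
\det(I-K_{n,\Gamma})\,\det\bigl[L_{n,\Gamma}(x_i,x_j)\bigr]_{i,j\le k},\qquad L_{n,\Gamma}=K_{n,\Gamma}(I-K_{n,\Gamma})^{-1},
\]
where $K_{n,\Gamma}$ is $K_n$ acting on $L^2(\Gamma)$. By a theorem of Borodin and Soshnikov \cite{BS},
\begin{equation}\label{BS}
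L_{n,\Gamma}(x,y)=\sqrt{w_n(x)w_n(y)}\,\sum_{j=0}^{n-1}\tilde p_j(x)\tilde p_j(y),
\end{equation}
with $\tilde p_j$ orthonormal for $w_n$ on $\R\setminus\Gamma$.

Let $\mu_V$ be the equilibrium measure. It is the unique compactly supported probability measure for which, with some constant $\ell$, the functions
\begin{equation}\label{EL}
G(z)=\int\log|z-x|\,d\mu_V(x)+\frac\ell2,\qquad \phi=V-2G
\end{equation}
satisfy $\phi\ge0$ on $\R$ and $\phi=0$ on $\supp\mu_V$. The function $G$ is continuous on $\C$; see \cite[Chapter I]{ST}. We place the right end of the support at $1$. Our only standing assumption on $\mu_V$ is that near this point it has a density with
\begin{equation}\label{H2}
\psi_V(1-t)\sim\frac1\pi\,c_V^{3/2}\,t^{1/2},\qquad t\downarrow0,
\end{equation}
for some $c_V>0$.

Given sequences $b_n\to1$ and $c_n\to c_V$, put $\Gamma=[\,b_n+\alpha/(c_nn^{2/3}),\infty)$ and
\[
\wh L_{n,\alpha}(x,y)=\frac1{c_nn^{2/3}}\,L_{n,\Gamma}\Bigl(b_n+\frac x{c_nn^{2/3}},\,b_n+\frac y{c_nn^{2/3}}\Bigr).
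\]
The \emph{standard scaling} is $b_n=1$, $c_n=c_V$. Let $K_{\Ai}(x,y)=\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt$ be the Airy kernel, and let $\MM_\alpha$ be the kernel of $K_{\Ai}(I-K_{\Ai})^{-1}$ on $L^2(\alpha,\infty)$.

Rider and Zhou \cite{RZ} treated real analytic potentials that are \emph{regular}: $\psi_V$ has square-root zeros at all endpoints of its support and no other zeros there, and $\phi>0$ off the support. Their main theorem states that in the standard scaling $\wh L_{n,\alpha}$ has a universal limit, with error $O(n^{-2/3})$ on compact subsets of $(\alpha,\infty)^2$. They describe the limit by Riemann--Hilbert problems; the Gaussian case identifies it with $\MM_\alpha$. They also suggest that square-root vanishing at $1$ alone should be enough, and they ask for an error bound at $x=y=\alpha$ that is integrable as $\alpha\to+\infty$.

We settle both questions. Say that a scaling \emph{achieves the rate} $\ep_n$ if there is a $\delta>0$ such that, for every $\alpha_0\in\R$ and all large $n$,
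\begin{equation}\label{rate}
\bigl|\wh L_{n,\alpha}(x,y)-\MM_\alpha(x,y)\bigr|\le C(\alpha_0)\,\ep_n\,e^{-x-y},\qquad \alpha\ge\alpha_0,\quad x,y\in[\alpha,\delta n^{2/3}].
\end{equation}

\begin{theorem}\label{T1}
Let $V$ be locally H\"older continuous, with any positive exponent, and satisfy \eqref{H1} and \eqref{H2}. The following are equivalent.
\begin{itemize}
\item[(i)] For some $v\in\R$,
\begin{equation}\label{H3}
V(1+t)=V(1)+vt+o(|t|^{3/2}),\qquad t\to0 .
\end{equation}
\item[(ii)] The standard scaling achieves some rate $\ep_n\to0$.
\item[(iii)] In the standard scaling, $\wh L_{n,0}(x,x)\to\MM_0(x,x)$ uniformly for $1\le x\le2$.
\end{itemize}
When they hold, the scaled kernel $K_n$ of the ensemble conditioned on $\lambda_1\le1+d$, with $d>0$ small, also converges locally uniformly to $K_{\Ai}$.
\end{theorem}

Thus $V$ need not be differentiable away from the edge. To get a rate we assume smoothness on an arbitrarily small interval, and drop H\"older continuity elsewhere. For $s=j+\beta$ with $j$ an integer and $0<\beta\le1$, $C^s$ denotes the functions whose $j$-th derivative is $\beta$-H\"older.

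\begin{theorem}\label{T2}
Let $V$ satisfy \eqref{H1} and \eqref{H2}, and be $C^s$ in a neighborhood of $1$, with $s>3/2$. Then there are $b_n\to1$ and $c_n\to c_V$ which achieve the rate
\begin{equation}\label{eps}
\ep_n=\begin{cases} n^{1-2s/3},& 3/2<s<5/2,\\ n^{-2/3}\log n,& s=5/2,\\ n^{-2/3},& s>5/2.\end{cases}
\end{equation}
\end{theorem}

The next result shows that the threshold, the exponents and the recentering are all needed.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] Let $V(x)=2x^2+(x-1)_+^s$ with $3/2\le s<5/2$. No scaling achieves a rate $o(n^{1-2s/3})$. In particular, no rate tending to zero is achieved when $s=3/2$.
\item[(b)] Let $V$ be a regular polynomial potential for which $\supp\mu_V$ consists of two intervals of unequal mass. In the standard scaling, for every small $x\ge0$,
\[
0<\limsup_{n\to\infty}\,n^{1/3}\bigl|\wh L_{n,0}(x,x)-\MM_0(x,x)\bigr|<\infty .
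\]
\item[(c)] For any $\theta_n\downarrow0$ there is a $V$ satisfying \eqref{H1} and \eqref{H2}, analytic near $1$ and with $\phi>0$ on $(1,\infty)$, such that $\limsup_n\PP(\lambda_1>1+\theta_n)=1$.
\end{itemize}
\end{theorem}

Part (b) shows that the error term stated in \cite[Theorem 1.1]{RZ} needs a correction when there are several bands. (The matching factor $E_n$ is treated there as bounded, although it contains $n^{\sigma_3/6}$.) Theorem \ref{T2} restores the rate $n^{-2/3}$ by moving the center. By part (c), the standard scaling cannot be used for all continuous $V$.

The rate $n^{-2/3}$ cannot be improved even for GUE. There the distribution function of the scaled $\lambda_1$ is $F+n^{-2/3}(\frac{t^2}{20}F'-\frac3{40}F'')+O(n^{-4/3})$, with $F=F_{TW}$ the Tracy--Widom law \cite{Ch,LMZ}, and a change of scaling only adds multiples of $F'$ and $tF'$. We have not shown that the logarithm at $s=5/2$ is necessary.

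Section 2 reduces the problem to the kernel $K_n$. Theorem \ref{T1} is proved in Section 3 by a Hilbert space argument. Section 4 derives a differential equation with a simple turning point, from which Theorem \ref{T2} follows in Section 5. Section 6 contains the proof of Theorem \ref{T3}.

\medskip
\noindent{\bf Remark.} For analytic potentials, the Airy limit of $K_n$ comes from the steepest descent analysis of \cite{DKMVZ}; see \cite{DG}. Liu, Mao and Zhang \cite{LMZ} recently gave a full expansion in powers of $n^{-2/3}$ for one-cut regular polynomials. The weakest smoothness under which we know the limit to have been proved is that of McLaughlin and Miller \cite{MM}, who require two Lipschitz derivatives and a globally regular equilibrium measure. Bourgade, Erd\H os and Yau \cite{BEY} treat $\beta$-ensembles with $C^4$ potentials.

The work closest to Theorem \ref{T1} is that of Levin and Lubinsky \cite{LL}. Under hypotheses on the equilibrium measure, and without analyticity, they show that soft edge universality is equivalent to ratio asymptotics on the diagonal. Their idea of placing normal family limits in a space of entire functions with reproducing kernel $K_{\Ai}$ is used in Section 3.1. Lemma \ref{lower} removes the need for a hypothesis on the diagonal; it rests on the classical discretization of a potential at quantiles, as in \cite{To}. Section 4 combines the matrix of Fokas, Its and Kitaev \cite{FIK}, a form of the ladder equations \cite{CI}, and a $\db$-extension in the spirit of \cite{MM}. No global parametrix is constructed, which is why the rest of the spectrum may be arbitrary.

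\subsection{Speed of convergence for the largest eigenvalues}

The $m$-th largest point of the Airy process has distribution function
\[
F_m(\alpha)=F_{TW}(\alpha)\sum_{k=0}^{m-1}\frac1{k!}\int_{(\alpha,\infty)^k}\det\bigl[\MM_\alpha(x_i,x_j)\bigr]\,dx_1\cdots dx_k .
\]
For the Gaussian and Laguerre ensembles, rates of convergence to $F_1$ go back to \cite{Ch,EK}. The following bound holds on the whole line.

\begin{cor}\label{BE}
In the setting of Theorem \ref{T2}, suppose that $\phi>0$ on $(1,\infty)$. Then for each $m$,
\[
\sup_{\alpha\in\R}\Bigl|\PP\Bigl(\lambda_m\le b_n+\frac\alpha{c_nn^{2/3}}\Bigr)-F_m(\alpha)\Bigr|\le C_m\,\ep_n .
\]
In the setting of Theorem \ref{T1}, if \eqref{H3} holds and $\phi>0$ on $(1,\infty)$, the left side tends to zero in the standard scaling.
\end{cor}

\begin{proof}
By Lemma \ref{crude}, $\PP(\lambda_1>1+d)$ is exponentially small for each $d>0$, so we may condition on the complement. Let $\wh K_n$ be the scaled kernel of the conditioned ensemble. In Section 5 we prove that $\Delta=\wh K_n-K_{\Ai}$ is $O(\ep_ne^{-x-y})$ for $x,y\ge-\log n$.

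Take $\alpha\ge\alpha_n=\frac12\log\ep_n$, and let $K_t=K_{\Ai}+t\Delta$ on $L^2(\alpha,\infty)$, $0\le t\le1$. Then
\[
\|\Delta\|+|\tr\Delta|\le C\ep_ne^{-2\alpha}\le C,\qquad \tr K_t\ge c\,(-\alpha)_+^{3/2}-C .
\]
The eigenvalues $\kappa_j$ of $K_t$ lie in $[0,1]$, so $|1-z\kappa_j|\le e^{-\kappa_j/2}$ when $|1-z|\le\frac12$. In an eigenbasis,
\[
\frac d{dt}\det(I-zK_t)=-z\det(I-zK_t)\tr\Delta-z^2\sum_j\Delta_{jj}\,\kappa_j\prod_{i\ne j}(1-z\kappa_i).
\]
This is bounded by $C\ep_ne^{-2\alpha}(1+\tr K_t)e^{-\tr K_t/2}\le C\ep_n$. The probability of $k$ points in $(\alpha,\infty)$ is the coefficient of $(1-z)^k$ in the determinant, so Cauchy's estimate gives the claim for $\alpha\ge\alpha_n$. It also gives $F_m(\alpha_n)\le C_me^{-c|\alpha_n|^{3/2}}=O(\ep_n)$, and monotonicity covers $\alpha<\alpha_n$.

For the last statement, apply the same argument at fixed $\alpha$ with the estimate of Section 3.3. The convergence is uniform because $F_m$ is continuous.
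\end{proof}

\section{The equilibrium measure and a first reduction}

In Sections 2--5 we make an affine change of variable so that \emph{the edge is at $0$ and $c_V=1$}. We write $\mu=\mu_V$, $\psi=\psi_V$ and
\[
h=n^{-2/3}.
\]
Positive constants $c,C$ do not depend on $n$, and $n$ is large. Standard properties of Airy functions are taken from \cite{AS}.

Fix $d\in(0,1)$ with $\frac12\sqrt t\le\pi\psi(-t)\le2\sqrt t$ on $(0,d]$. Let $\nu_n$ be the image of $n\mu$ under $x\mapsto-x/h$. Its density tends to $\sqrt t/\pi$ uniformly on bounded sets, and $\nu_n[0,t]\le Ct^{3/2}$ for all $t$. With $m_0=\int|x|^{-1}d\mu$, it follows that
\begin{equation}\label{Gn}
\begin{split}
G_n(\zeta)&:=n\bigl[G(h\zeta)-G(0)-m_0h\RE\zeta\bigr]\\
&\phantom{:}=\int\Bigl(\log\Bigl|1+\frac\zeta t\Bigr|-\frac{\RE\zeta}t\Bigr)d\nu_n(t)\ \longrightarrow\ -\frac23\RE\zeta^{3/2}
\end{split}
\end{equation}
locally uniformly in $\C$. The limit is evaluated from $\frac1\pi\int_0^\infty(\frac1{\zeta+t}-\frac1t)\sqrt t\,dt=-\sqrt\zeta$. In particular, for real $x\to0$,
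\begin{equation}\label{Gexp}
G(x)=G(0)+m_0x-\tfrac23x_+^{3/2}+o(|x|^{3/2}),
\end{equation}
and $G'(x)=m_0-\sqrt x+o(\sqrt x)$ as $x\downarrow0$.

Since $V=2G$ on $[-d,0]$, condition \eqref{H3} forces $v=2m_0$, and it is equivalent to $\phi(x)\sim\frac43x^{3/2}$ as $x\downarrow0$. It is automatic in Theorem \ref{T2}. Whenever it holds, we shrink $d$ so that
\begin{equation}\label{phipos}
\phi(x)\ge x^{3/2},\qquad 0\le x\le d .
\end{equation}

Let $K_n^d$ be the kernel \eqref{CD} for the truncated weight $w_n\mathbf 1_{(-\infty,d]}$. It describes the ensemble conditioned on $\lambda_1\le d$. For a continuous potential with the growth \eqref{H1}, on the line or a half-line, the empirical measure converges weakly to the equilibrium measure, in probability and in expectation \cite[Theorem 1.1]{BG}. Truncation does not change $\mu$, so
\begin{equation}\label{weak}
n^{-1}K_n^d(x,x)\,dx\longrightarrow\mu\quad\text{weakly}.
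\end{equation}

\begin{lemma}\label{crude}
Uniformly on $\R$, both $K_n(x,x)$ and $K_n^d(x,x)$ are at most $e^{o(n)-n\phi(x)}$.
\end{lemma}

\begin{proof}
Let $\deg p<n$ and $\int_{-\infty}^d|p|^2w_n\le1$. Expanding in Legendre polynomials gives $|p(x)|^2\le n^3\int_{x-1/n}^x|p|^2$. By uniform continuity of $V$, we get $|p|^2e^{-2nG}\le e^{o(n)}$ on $\supp\mu$. The maximum principle extends this to $\C$. Now take the supremum over $p$.
\end{proof}

Given $b_n\to0$ and $c_n\to1$, set $\wh K_n(x,y)=\frac h{c_n}K_n^d(b_n+\frac{hx}{c_n},b_n+\frac{hy}{c_n})$.

\begin{lemma}\label{reduce}
Suppose that $\ep_n\to0$ and that for each $\alpha_0$,
\begin{equation}\label{Kest}
|\wh K_n(x,y)-K_{\Ai}(x,y)|\le C\ep_ne^{-x-y},\qquad x,y\ge\alpha_0 .
\end{equation}
Then \eqref{rate} holds with $\delta=d/2$.
\end{lemma}

\begin{proof}
By \eqref{BS}, truncating the weight does not change $\wh L_{n,\alpha}$ in the range of \eqref{rate}. Since $F_{TW}(\alpha_0)>0$, the norm of $K_{\Ai}$ on $L^2(\alpha,\infty)$ is at most $1-c(\alpha_0)$ for $\alpha\ge\alpha_0$. Hence $(I-\wh K_n)^{-1}=(I-K_{\Ai})^{-1}+O(\ep_n)$ in norm on this space. Insert this, \eqref{Kest} and $|K_{\Ai}(x,y)|\le Ce^{-x-y}$ into the identity
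\[
L(x,y)=K(x,y)+\bigl\langle K(x,\cdot),(I-K)^{-1}K(\cdot,y)\bigr\rangle .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $V$ be locally $\beta$-H\"older, with $0<\beta<1$. Then $G$ is $\beta$-H\"older on $\C$. Indeed, for real $|t|\le1$ and $x\in\supp\mu$,
\[
2G(x+t)\le V(x+t)\le 2G(x)+C|t|^\beta .
\]
The maximum principle gives $G(z+t)-G(z)\le C|t|^\beta$ for all $z$. The same bound holds for $|t|>1$ because $G-\log(1+|z|)$ is bounded. Finally, $G$ is the Poisson integral of $G|_\R$ in each half-plane.

Until the last paragraph of this section we assume \eqref{H3}. Then
\[
W_n(x):=n\bigl[V(hx)-V(0)-2m_0hx\bigr]=2G_n(x)+n\phi(hx)
\]
tends to zero locally uniformly. Let $\HH_n$ be the space of functions $f(\zeta)=p(\zeta)e^{-nhm_0\zeta}$, $\deg p<n$, with
\[
\|f\|_n^2=\int_{-\infty}^{d/h}|f|^2e^{-W_n}dx .
\]
If $k_n$ is its reproducing kernel, then $\wh K_n(x,y)=k_n(x,y)e^{-(W_n(x)+W_n(y))/2}$ for $x,y\le d/h$.

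The operator $\mathcal U$ with kernel $\Ai(x+t)$ is a unitary involution of $L^2(\R)$, and $K_{\Ai}$ is the reproducing kernel of $\HH=\mathcal UL^2(0,\infty)$. We show that bounded sequences from $\HH_n$ have their limits in $\HH$, and that a dense subset of $\HH$ is obtained in this way.

\subsection{Limits of weighted polynomials}

\begin{lemma}\label{osc}
There is an integer $k$ with the following property. If $x\in\R$ and $|\zeta-x|\le\varrho(x):=(2+|x|)^{-k}$, then $|G_n(\zeta)-G_n(x)|\le C$. If moreover $hx\in\supp\mu$ and $\zeta$ is real, then $n\phi(h\zeta)\le C$.
\end{lemma}

\begin{proof}
For $|x|\ge d/(4h)$, both claims follow from H\"older continuity once $k\ge3/(2\beta)$. Let $|x|<d/(4h)$. The second claim holds because $\phi=0$ on $[-d,0]$ and $\phi(t)=O(t^{3/2})$ as $t\downarrow0$.

For the first, split the integral in \eqref{Gn} at $T=2(2+|x|)\le d/h$. For $t>T$ the integrand has gradient at most $T/t^2$, so this part changes by at most $C\varrho\sqrt T$. On $[0,T]$ the density of $\nu_n$ is at most $\sqrt t$. Using $|\log a-\log b|\le(|a-b|/\min(a,b))^{1/2}$, we see that this part changes by at most $CT\sqrt\varrho$. So $k\ge2$ suffices here.
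\end{proof}

\begin{lemma}\label{upper}
For $f\in\HH_n$ and $\zeta\in\C$, we have $|f(\zeta)|\le C\|f\|_n(1+|\zeta|)^{k/2}e^{G_n(\zeta)}$.
\end{lemma}

\begin{proof}
Put $H(\zeta)=\min(|1+\sqrt\zeta|,\sqrt{d/h})$. This function is continuous on $\C$ and constant near $(-\infty,-d/h]$, and $\log H$ is superharmonic off $[-d/h,0]$. Hence $\log|f|-G_n-k\log H$ is subharmonic off $h^{-1}\supp\mu$. It tends to $-\infty$ at infinity, so $|f|e^{-G_n}H^{-k}$ attains its maximum $N$ at a point $x_0\in h^{-1}\supp\mu$.

By Lemma \ref{osc}, $|f|\le C|f(x_0)|$ on the disk $|\zeta-x_0|\le\varrho(x_0)$. Cauchy's estimate gives $|f|\ge\frac12|f(x_0)|$ on a concentric disk of radius $c\varrho(x_0)$. Since $|x_0|\le C/h$, we have $H(x_0)^2\ge c(2+|x_0|)$. By Lemma \ref{osc} again,
\[
\|f\|_n^2\ge c\,\varrho(x_0)\,N^2H(x_0)^{2k}\ge cN^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{PW}
If $f\in L^2(\R)$ is entire and $|f(\zeta)|\le C(1+|\zeta|)^k|e^{-\frac23\zeta^{3/2}}|$, then $f\in\HH$.
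\end{lemma}

\begin{proof}
We need $\int f\,\mathcal Ug=0$ for $g\in C_c^\infty(-\infty,0)$. Write $2\Ai=E_++E_-$ with $E_\pm=\Ai\pm i\Bi$. For $\IM\zeta\ge0$ and $t\le0$,
\[
|E_+(\zeta+t)|\le C|e^{\frac23(\zeta+t)^{3/2}}|\le C|e^{\frac23\zeta^{3/2}}| .
\]
As $\zeta E_+(\zeta+t)=(\partial_t^2-t)E_+(\zeta+t)$, integration by parts gains any power of $\zeta^{-1}$ in $\int E_+(\zeta+t)g(t)\,dt$. The product of this function with $f$ is therefore $O(|\zeta|^{-2})$ in the closed upper half-plane, and its integral over $\R$ vanishes. The term $E_-$ is treated in the lower half-plane.
\end{proof}

\subsection{Approximation by weighted polynomials}

\begin{lemma}\label{lower}
For every $f$ in a dense subspace of $\HH$ there are $f_n\in\HH_n$ such that $f_n\to f$ locally uniformly and $f_ne^{-W_n/2}\mathbf 1_{(-\infty,d/h]}\to f$ in $L^2(\R)$.
\end{lemma}

\begin{proof}
Let $-t_1>-t_2>\cdots$ be the zeros of $\Ai$. The numbers $\tau_j=\frac2{3\pi}t_j^{3/2}$ equal $j-\frac14+o(1)$. For $j\le n$ let $t_{j,n}$ be the least $t$ with $\nu_n[0,t]=\tau_j$. Then $t_{j,n}\to t_j$. The discrepancy
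\[
D_n(t)=\#\{j:t_{j,n}\le t\}-\nu_n[0,t]
\]
is uniformly bounded, and it converges a.e.\ to $D(t)=\#\{j:t_j\le t\}-\frac2{3\pi}t^{3/2}$. Define
\[
P_n(\zeta)=C_ne^{-nhm_0\zeta}\prod_{j=1}^n(\zeta+t_{j,n}),
\]
with $C_n$ chosen so that $P_n(1)=\Ai(1)$. Off $(-\infty,0]$,
\begin{equation}\label{logder}
\frac{P_n'}{P_n}=\int\Bigl(\frac1{\zeta+t}-\frac1t\Bigr)d\nu_n+\int_0^\infty\frac{D_n(t)\,dt}{(\zeta+t)^2}\ \longrightarrow\ -\sqrt\zeta+\int_0^\infty\frac{D(t)\,dt}{(\zeta+t)^2}.
\end{equation}
The limit is $\Ai'/\Ai$, because both functions have derivative $-\sum(\zeta+t_j)^{-2}$ and both equal $-\sqrt\zeta+o(1)$ as $\zeta\to+\infty$. Since $|P_n(x+iy)|$ increases with $|y|$, the $P_n$ are locally bounded in $\C$. Thus $P_n\to\Ai$ locally uniformly in $\C$.

By \eqref{logder}, the gradient of $\log|P_n|-G_n$ is at most $C/|\IM\zeta|$. Integrate it from $i$ up to $i(2+|x|)$, across to $x+i(2+|x|)$, and down to $x+i\varrho(x)$. With Lemma \ref{osc} we obtain an integer $m$, independent of $n$, such that
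\begin{equation}\label{Pbound}
|P_n(x)|\le|P_n(x+i\varrho(x))|\le C(1+|x|)^me^{G_n(x)},\qquad x\in\R .
\end{equation}

We absorb the loss $(1+|x|)^m$ by removing finitely many zeros. For $l>m$ and a polynomial $q$ of degree less than $l-m$, let
\[
f=\frac{q\,\Ai}{\prod_{j\le l}(\zeta+t_j)},\qquad f_n=\frac{q\,P_n}{\prod_{j\le l}(\zeta+t_{j,n})}\in\HH_n .
\]
Then $f_n\to f$ locally uniformly. By \eqref{Pbound} and $W_n\ge2G_n$, we have $|f_n|e^{-W_n/2}\le C/(1+|x|)$ on $\R$. Dominated convergence gives the $L^2$ limit.

It remains to see that these $f$ are dense. The functions $\Ai(t-t_j)/\Ai'(-t_j)$ are the normalized Dirichlet eigenfunctions of $-\partial_t^2+t$ on $(0,\infty)$. Their images under $\mathcal U$, namely $e_j=\Ai(\zeta)/(\zeta+t_j)$, form an orthonormal basis of $\HH$. Our functions $f$ are exactly the finite sums $\sum a_je_j$ with $\sum a_jt_j^i=0$ for $0\le i<m$. A sequence orthogonal to all such $(a_j)$ is a polynomial in $t_j$. If it lies in $\ell^2$, it is zero.
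\end{proof}

\subsection{Conclusion of the proof}

By Lemma \ref{upper} and \eqref{Gn}, the $k_n$ form a normal family on $\C^2$. Let $k_\infty$ be a subsequential limit and fix $y\in\R$. The norms $\|k_n(\cdot,y)\|_n$ are bounded. Hence $k_n(\cdot,y)e^{-W_n/2}\mathbf 1_{(-\infty,d/h]}$ converges weakly in $L^2$ to $k_\infty(\cdot,y)$, which belongs to $\HH$ by Lemmas \ref{upper} and \ref{PW}. For $f$ as in Lemma \ref{lower},
\[
\langle f,k_\infty(\cdot,y)\rangle=\lim\,\langle f_n,k_n(\cdot,y)\rangle_n=\lim f_n(y)=f(y).
\]
So $k_\infty=K_{\Ai}$, and $\wh K_n\to K_{\Ai}$ locally uniformly.

Lemma \ref{upper} and \eqref{phipos} also give $\wh K_n(x,x)\le C(1+x)^ke^{-x^{3/2}}$ for $x\ge0$. By Cauchy--Schwarz, $\sup_{x,y\ge\alpha_0}e^{x+y}|\wh K_n-K_{\Ai}|\to0$ for each $\alpha_0$. A diagonal choice yields \eqref{Kest} for some $\ep_n\to0$. Thus (i) implies (ii), and (ii) clearly implies (iii).

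Finally, assume (iii). Let $V^\circ=V$ on $(-\infty,0]$ and $V^\circ=2G+\frac43x^{3/2}$ on $(0,\infty)$. This potential is locally H\"older, has equilibrium measure $\mu$, and satisfies \eqref{H3} by \eqref{Gexp}. By \eqref{BS},
\[
\wh L_{n,0}^{\,V}(x,x)=e^{-n(V-V^\circ)(hx)}\,\wh L^{\,V^\circ}_{n,0}(x,x).
\]
Both kernels tend to $\MM_0(x,x)>0$ uniformly on $[1,2]$. Hence $n(V-V^\circ)(hx)\to0$ uniformly there. This says that $(V-V^\circ)(t)=o(t^{3/2})$, which gives (i). \qed

\section{A differential equation near the edge}

We turn to Theorem \ref{T2}. We may assume $s\le3$, and we replace \eqref{eps} by the comparable quantity
\[
\ep_n=h\int_h^1t^{s-7/2}\,dt .
\]
Note that $h+nh^s\le C\ep_n$. In this section $y=\IM z$.

\subsection{Smoothing the weight}

Shrinking $d$, choose a compactly supported $U\in C^s(\R)$ equal to $V$ on $[-d,d]$. Let $\chi\in C_c^\infty(\R)$ be real, even and equal to $1$ near $0$. Put $\eta=4h$ and
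\begin{align*}
U_\eta(z)&=\frac1{2\pi}\int\wh U(\xi)\,e^{i\xi z}\chi(\eta\xi)\,d\xi,\\
\Lambda(z)&=\frac1{2\pi}\int i\xi\,\wh U(\xi)\,e^{i\xi z}\chi\bigl(\max(|y|,\eta)\,\xi\bigr)\,d\xi .
\end{align*}
The function $U_\eta$ is entire, and $\Lambda=U_\eta'$ for $|y|\le\eta$. Also $\Lambda$ is locally Lipschitz and $\Lambda(\bar z)=\overline{\Lambda(z)}$. On each horizontal line, $\Lambda$ is the convolution of $U'$ with a kernel of integral one and bounded $L^1$ norm. So $|\Lambda|\le C$, and as $n\to\infty$, $\Lambda$ tends to a continuous extension $\Lambda_\infty$ of $U'$. Moreover, for real $x$,
\begin{gather}
|U_\eta(x)-U(x)|\le C\eta^s,\qquad |\db\Lambda|\le C|y|^{s-2}\mathbf 1_{|y|\ge\eta},\label{smooth}\\
|\RE U_\eta(x+i\eta)-U_\eta(x)|\le C\eta^{3/2}.\label{smooth2}
\end{gather}
Indeed, $U_\eta-U$ and $y^2\db\Lambda$ are convolutions of $U$, at scales $\eta$ and $|y|$, with rapidly decaying measures all of whose moments vanish. The multiplier in \eqref{smooth2} is $(\cosh\eta\xi-1)\chi(\eta\xi)$, for which the moments of order $0$ and $1$ vanish. Taylor's formula gives the three bounds.

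Let $w=w_ne^{n(U-U_\eta)}\mathbf 1_{(-\infty,d]}$. It equals $e^{-nU_\eta}$ on $(-d,d)$, and it differs from the truncated weight by a factor $1+O(\ep_n)$. In a basis of polynomials orthonormal for one of these weights, the Gram matrix for the other is $I+O(\ep_n)$ in norm. The kernel $K$ of $w$ therefore satisfies
\begin{equation}\label{compare}
|K(x,x')-K_n^d(x,x')|\le C\ep_n\sqrt{K(x,x)K(x',x')} .
\end{equation}
In particular \eqref{weak} and Lemma \ref{crude} hold for $K$, and it suffices to prove \eqref{Kest} for $K$. In the rest of Sections 4 and 5, all objects refer to $w$.

\subsection{The matrix $Y$}

For vectors in $\C^2$ write $[f,g]=f_1g_2-f_2g_1$. With $\gamma_j$ the leading coefficient of $p_j$, set
\[
\bp=\sqrt{\frac{\gamma_{n-1}}{\gamma_n}}\begin{pmatrix}p_n\\p_{n-1}\end{pmatrix},\qquad \bq(z)=\int\frac{\bp(x)w(x)}{z-x}\,dx,\qquad Y=(\bp,\bq).
\]
Up to constant factors, $Y$ is the solution of the Riemann--Hilbert problem of \cite{FIK}. The Christoffel--Darboux formula reads
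\[
k(z,x):=\sum_{j<n}p_j(z)p_j(x)=\frac{[\bp(z),\bp(x)]}{z-x}.
\]
By orthogonality,
\[
\det Y=\int k(z,x)w(x)\,dx=1,\qquad [\bp',\bq]=S(z):=\int\frac{K(x,x)}{z-x}\,dx .
\]
For the second identity, note that $(\bp'(z)-\bp'(x))/(z-x)$ has degree at most $n-2$ in $x$. With $\sigma_3=\operatorname{diag}(1,-1)$ it follows that
\begin{equation}\label{split}
Y'Y^{-1}=S\,\Pi+B,\qquad \Pi=Y\sigma_3Y^{-1},\qquad B=Y\begin{pmatrix}0&[\bq',\bq]\\ {[\bp,\bp']}&0\end{pmatrix}Y^{-1}.
\end{equation}

Replacing $Y$ by $TY$ with $T\in SL_2(\R)$ preserves all brackets and conjugates $\Pi$ and $B$. We call this a \emph{change of frame}. It is essential that the next bounds hold in every frame. Matrices carry the operator norm.

\begin{lemma}\label{frame}
In every frame, for $y\ne0$,
\begin{equation}\label{univ}
|B|\le\frac{|\Pi|}{|y|},\qquad |\det B|\le\frac1{4y^2},\qquad |\bp'-S\bp|\le\frac{|\bp|}{|y|}.
\end{equation}
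There is a frame in which $|\Pi(z)|\le2(1+|z|^2)/|y|$ for all $z\notin\R$.
\end{lemma}

\begin{proof}
By symmetry take $y>0$. Let $P$ be the projection in $L^2(w)$ onto polynomials of degree less than $n$. Then
\[
I_p:=\IM(\bp_1\bar\bp_2)=y\,k(z,\bar z)>0,\qquad I_q:=-\IM(\bq_1\bar\bq_2)=y\,\Bigl\|(I-P)\frac1{z-\cdot}\Bigr\|^2>0 .
\]
The second formula follows on putting $x-t=(\bar z-t)-(z-x)+2iy$ in
\[
[\bq,\bar\bq]=\iint\frac{(x-t)\,k(x,t)}{(z-x)(\bar z-t)}\,w(x)w(t)\,dx\,dt .
\]
So $\bp_1/\bp_2$ and $-\bq_1/\bq_2$ map the upper half-plane into itself. The Schwarz--Pick lemma gives
\begin{equation}\label{SP}
|[\bp,\bp']|\le I_p/y,\qquad |[\bq',\bq]|\le I_q/y .
\end{equation}
Taking imaginary parts in $\bp_1/\bp_2-\bq_1/\bq_2=1/(\bp_2\bq_2)$ gives $I_p|\bq_2|^2+I_q|\bp_2|^2\le|\bp_2\bq_2|$. The reciprocal ratios give the same inequality for the first components. Adding the two,
\begin{equation}\label{IpIq}
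I_p|\bq|^2+I_q|\bp|^2\le|\bp||\bq|,\qquad\text{and hence}\quad 4I_pI_q\le1 .
\end{equation}
Now \eqref{SP} and \eqref{IpIq} give $|B|\le|\bp||\bq|/y$ and the bound on $\det B$. Since $\bp'-S\bp=[\bp,\bp']\,\bq$, they also give the third bound. The projections $\frac12(I\pm\Pi)$ have norm $|\bp||\bq|$, and $|\Pi|\ge1$. Thus $|\bp||\bq|\le|\Pi|\le2|\bp||\bq|$, and \eqref{univ} is proved.

Choose the frame so that $\bp_1/\bp_2$ fixes $i$. By Schwarz--Pick, $|\bp|^2/I_p\le(1+|z|^2)/y$. By \eqref{IpIq}, $|\bp||\bq|\le|\bp|^2/I_p$. This proves the last claim.
\end{proof}

Define
\begin{equation}\label{Adef}
u=\frac Sn-\frac\Lambda2,\qquad A=\frac1nY'Y^{-1}-\frac\Lambda2\,\Pi=u\,\Pi+\frac Bn,\qquad Q=-\det A .
\end{equation}
For $|y|<\eta$ we have $nA=\Psi'\Psi^{-1}$ with $\Psi=Ye^{-nU_\eta\sigma_3/2}$. Since $\bq_+-\bq_-=-2\pi i\,w\bp$, the jump of $\Psi$ across $(-d,d)$ is constant, so $A$ is analytic across this interval. Thus $A$ is traceless, locally Lipschitz for $|\RE z|<d$, and real on $(-d,d)$. From $Q=\frac12\tr A^2$, $\tr(A\Pi)=2u$ and \eqref{univ},
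\begin{equation}\label{dbar}
\db A=-\tfrac12(\db\Lambda)\,\Pi,\qquad \db Q=-u\,\db\Lambda,\qquad |Q-u^2|\le\frac1{4n^2y^2}.
\end{equation}
The choice $\eta=4h$ gives
\begin{equation}\label{small}
\frac1{n|y|}\le\frac18|z-b|^{1/2}\qquad\text{for }|y|\ge\eta\text{ and any real }b .
\end{equation}

\subsection{Two $\db$ estimates}

Let $D_\rho$ be the closed disk $|z|\le\rho$, where $\eta\le\rho\le1$.

\begin{lemma}\label{dlem}
Let $f$ be Lipschitz on $D_\rho$, scalar or matrix valued, and analytic where $|y|<\eta$.
\begin{itemize}
\item[(i)] Suppose $|f|\le C_0y^{-2}$ and $|\db f|\le C_0|y|^{s-2}|z|^{-1/2}(1+|f|)$. If $\rho\le\rho_0(C_0,s)$, then $|f|\le C(C_0,s,\rho)$ on $D_{\rho/2}$.
\item[(ii)] Suppose $|f|\le N_0$ and $|\db f|\le N_1|y|^{s-2}|z|^\lambda$, with $|\lambda|\le\frac12$. For $j=1,2$, let $f_j$ be the Taylor polynomial of $f$ at $0$ of degree $j-1$. Then on $D_\rho$,
\[
|f(z)-f_j(z)|\le C(s)\,|z|^j\Bigl(\frac{N_0}{\rho^j}+N_1\int_h^\rho\frac{t^{s+\lambda-j-1}}{t+|z|}\,dt\Bigr).
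\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $s>3/2$, the function $|y|^{s-2}$ is locally in $L^p$ for some $p>2$. By H\"older's inequality and scaling,
\[
\int_{|\xi|\le t}\frac{|\IM\xi|^{s-2}}{|z-\xi|}\,d^2\xi\le\frac{Ct^s}{t+|z|}.
\]
For $j=0,1,2$ put $\mathcal C_jg(z)=\frac1\pi\int_{D_\rho}(z/\xi)^j\,g(\xi)(z-\xi)^{-1}d^2\xi$. If $|g|\le|y|^{s-2}|z|^\lambda\mathbf 1_{|y|\ge\eta}$, a sum over dyadic annuli gives
\begin{equation}\label{cauchy}
|\mathcal C_jg(z)|\le C|z|^j\int_h^\rho\frac{t^{s+\lambda-j-1}}{t+|z|}\,dt .
\end{equation}
In particular $|\mathcal C_0g|\le C\rho^{s+\lambda-1}$.

For (i), let $\tilde f=(\rho^2-z^2)^2f$. On the boundary circle $|\rho^2-z^2|=2\rho|y|$, so $|\tilde f|\le4C_0$ there. The function $\tilde f-\mathcal C_0\db\tilde f$ is analytic, and the maximum principle gives
\[
\sup|\tilde f|\le4C_0+CC_0\,\rho^{s-3/2}(1+\sup|\tilde f|).
\]
For small $\rho$ this bounds $\tilde f$.

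For (ii), the function $H=f-\mathcal C_0\db f$ is analytic and bounded by $N_0+CN_1\rho^{s+\lambda-1}$, and $f-f_j=(H-H_j)+\mathcal C_j\db f$. Apply Schwarz's lemma and \eqref{cauchy}. The resulting term $N_1\rho^{s+\lambda-1-j}$ is absorbed by the integral over $[\rho/2,\rho]$.
\end{proof}

\subsection{The turning point}

Below, $\rho$ is a small radius independent of $n$, which is decreased finitely many times.

\begin{lemma}\label{turn}
The function $Q$ has a real zero $b_n\to0$ with $Q'(b_n)\to1$. Moreover
\begin{equation}\label{usq}
|u(z)^2-(z-b_n)|\le\tfrac12|z-b_n|\qquad\text{for }|z-b_n|\le\rho,\ |y|\ge\eta .
\end{equation}
\end{lemma}

\begin{proof}
Near $0$ we have $|u|\le C/|y|$, so $|Q|\le Cy^{-2}$. By \eqref{smooth}, \eqref{dbar} and \eqref{small}, $|\db Q|\le C|y|^{s-2}(1+|Q|)$. Lemma \ref{dlem}(i) shows that $Q$ is bounded near $0$, uniformly in $n$. Then $\db Q$ is bounded in $L^p$ for some $p>2$, so the functions $Q$ are equicontinuous near $0$.

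By \eqref{weak}, $u\to u_\infty:=\int(z-x)^{-1}d\mu(x)-\Lambda_\infty/2$ off the real axis. So $Q$ converges uniformly near $0$ to a continuous function $Q_\infty$, real on the axis and equal to $u_\infty^2$ off it. For almost every small $x<0$, the number $u_\infty(x+i0)$ has imaginary part $-\pi\psi(x)\neq0$ and a real square. Hence $Q_\infty(x)=-\pi^2\psi(x)^2$. For small $x>0$ we have $Q_\infty=(G'-V'/2)^2$, where $G'=m_0-\sqrt x+o(\sqrt x)$ and $V'=2m_0+o(\sqrt x)$. Therefore
\begin{equation}\label{Qinf}
Q_\infty(x)=x+o(x),\qquad x\to0,
\end{equation}
and $Q$ has a real zero $b_n\to0$.

Now measure $z$ from $b_n$. Let $N=\sup_{D_\rho}|Q|/|z|$, which is finite. By \eqref{dbar} and \eqref{small}, $|u|\le(1+\sqrt N)|z|^{1/2}$ where $|y|\ge\eta$. Lemma \ref{dlem}(ii) with $\lambda=\frac12$ and $j=1$ gives $N\le C(1+\sqrt N)$. So $N\le C$. The case $j=2$ then gives
\[
|Q(z)-Q'(0)z|\le C|z|\Bigl(|z|+\int_0^1t^{s-5/2}\frac{|z|}{t+|z|}\,dt\Bigr)=o(|z|),
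\]
uniformly in $n$. Comparison with \eqref{Qinf} shows that $Q'(0)\to1$. Hence $|Q-z|\le|z|/4$ on a fixed disk, and \eqref{usq} follows from \eqref{dbar} and \eqref{small}.
\end{proof}

This defines the scaling: $b_n$ is the zero just found, and $c_n=Q'(b_n)^{1/3}$. Until the end of Section 5 we measure $z$ from $b_n$ and write $z=h\zeta/c_n$.

\begin{proposition}\label{normal}
There is a frame in which
\begin{equation}\label{Ahat}
\wh A(\zeta):=\frac{nh}{c_n}A(z)=\begin{pmatrix}0&1\\ \zeta&0\end{pmatrix}+O\bigl(\ep_n(1+|\zeta|)^2\bigr),\qquad |z|\le\rho .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{univ}, \eqref{Adef}, \eqref{small} and \eqref{usq}, in every frame,
\begin{equation}\label{PiA}
|\Pi|\le2|z|^{-1/2}|A|,\qquad z\in D_\rho,\ |y|\ge\eta .
\end{equation}
Start in the special frame of Lemma \ref{frame}, where $|A|\le Cy^{-2}$. By \eqref{dbar} and \eqref{PiA}, Lemma \ref{dlem}(i) applies, so $|A|\le C$ on a smaller disk. The matrix $A(0)$ is real and nilpotent. After a rotation of the frame, its only possibly nonzero entry is $A_{12}(0)$. Thus
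\[
N=\sup_{D_\rho}\bigl(|A_{12}|+|z|^{-1/2}|A_{11}|+|z|^{-1}|A_{21}|\bigr)
\]
is finite.

At a given point $z$ with $|y|\ge\eta$, use \eqref{PiA} after the further change of frame $T=|z|^{\sigma_3/4}$. Since $|TAT^{-1}|\le CN|z|^{1/2}$, we find
\[
|\Pi_{12}|\le CN|z|^{-1/2},\qquad |\Pi_{11}|\le CN,\qquad |\Pi_{21}|\le CN|z|^{1/2}.
\]
So Lemma \ref{dlem}(ii) applies to $A_{12}$, $A_{11}$, $A_{21}$ with $N_1=CN$ and $\lambda=-\frac12,0,\frac12$ respectively. Take $j=1$ for $A_{11}$ and $A_{21}$, using $t+|z|\ge\sqrt{t|z|}$ for the former. The result is
\[
N\le C\rho^{-1}+C\rho^{s-3/2}N,
\]
where $C$ does not grow as $\rho$ decreases. Fixing $\rho$ small, we get $N\le C$.

Apply Lemma \ref{dlem}(ii) once more, now with $t+|z|\ge t$. Writing $a_0=A_{12}(0)$, $a_1=A_{11}'(0)$ and $a_2=A_{21}'(0)$, we obtain
\[
A_{12}=a_0+O\Bigl(\frac{\ep_n|z|}h\Bigr),\quad A_{11}=a_1z+O\Bigl(\frac{\ep_n|z|^2}{h^{3/2}}\Bigr),\quad A_{21}=a_2z+O\Bigl(\frac{\ep_n|z|^2}h\Bigr).
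\]
The case $j=1$ gives $|a_1|\le C\int_h^1t^{s-3}dt$. By Cauchy--Schwarz,
\[
ha_1^2\le Ch\int_h^1t^{s-5/2}dt\int_h^1t^{s-7/2}dt\le C\ep_n .
\]
Also $a_0a_2=Q'(0)=c_n^3$, and both factors are bounded, so both are bounded away from zero. A diagonal change of frame now gives
\[
\wh A=\begin{pmatrix}a\zeta&\sigma\\ \sigma\zeta&-a\zeta\end{pmatrix}+O\bigl(\ep_n(1+|\zeta|)^2\bigr),\qquad \sigma=\operatorname{sgn}a_0,\quad a=\frac{\sqrt h\,a_1}{c_n^2},\quad a^2\le C\ep_n .
\]
On the real axis $n[A\bp,\bp]=[\bp',\bp]=k(z,z)>0$. At $\zeta=-1$ we have $[\wh A\bp,\bp]=(\sigma+o(1))|\bp|^2$. Hence $\sigma=1$. Finally,
\[
\begin{pmatrix}1&-a\\0&1\end{pmatrix}\begin{pmatrix}a\zeta&1\\ \zeta&-a\zeta\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}=\begin{pmatrix}0&1+a^2\zeta\\ \zeta&0\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T2}}

Work in the frame of Proposition \ref{normal}, and put $R=\log n$. Note that $\ep_nR^j\to0$ for every $j$. Define
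\[
\varphi(\zeta)=\bp(z)\,e^{-nU_\eta(z)/2},\qquad \tilde\varphi(\zeta)=\bq(z)\exp\Bigl[\frac n2\Bigl(U_\eta(0)+\int_0^z\Lambda\,dz\Bigr)\Bigr].
\]
The first is considered in the strip $|\IM z|\le\eta$, and the second along the positive imaginary axis. Both solve $v'=\wh Av$. For real $x$ and $y$,
\begin{equation}\label{Kphi}
\wh K_n(x,y)=\frac{[\varphi(x),\varphi(y)]}{x-y}.
\end{equation}
We identify $\varphi$ from four facts:
\begin{gather}
[\wh A\varphi,\varphi](R)=\wh K_n(R,R)>0,\qquad \IM\bigl(\tilde\varphi_1\overline{\tilde\varphi_2}\bigr)(iR)<0,\label{signs}\\
[\varphi(0),\tilde\varphi(0)]=1,\qquad \IM\tilde\varphi(0)=-\pi\varphi(0).\label{norm}
\end{gather}
They come from \eqref{Kphi}, $I_q>0$, $\det Y=1$ and $\IM\bq_+=-\pi w\bp$, in that order.

\subsection{Comparison with the Airy functions}

Let $\mathbf a=(\Ai,\Ai')^T$ and $\mathbf b=\pi(\Bi,\Bi')^T$, so that $[\mathbf a,\mathbf b]=1$. For $0\le t\le R$ we treat two cases together:
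\[
\begin{array}{llll}
\zeta=t,& v=\varphi,& \mathbf r=\mathbf a,& \mathbf d=\mathbf b;\\
\zeta=it,& v=\tilde\varphi,& \mathbf r=\mathbf b-i\pi\mathbf a,& \mathbf d=\mathbf a .
\end{array}
\]
In each case $\mathbf r$ is the recessive solution of the Airy system and $\mathbf d$ is a dominant one. With $E(t)=\exp(\frac43|\RE\zeta^{3/2}|)$,
\[
|\mathbf r|^2\le C(1+t)^{1/2}E^{-1},\qquad |\mathbf d|^2\le C(1+t)^{1/2}E .
\]
Write $v=f\mathbf r+g\mathbf d$. By \eqref{Ahat},
\begin{equation}\label{fg}
|f'|+E|g'|\le\theta\,(|f|+E|g|),\qquad \theta(t)=C\ep_n(1+t)^3 .
\end{equation}

The dominant solutions violate the sign conditions \eqref{signs}. In the two cases, respectively,
\[
\Bi'(R)^2-R\Bi(R)^2\le-cE(R)/R,\qquad \IM\bigl(\Ai\,\overline{\Ai'}\bigr)(iR)\ge cE(R).
\]
(For the first, note that $(\Bi'^2-x\Bi^2)'=-\Bi^2$.) Expanding \eqref{signs} in $f$ and $g$, and absorbing the error from \eqref{Ahat}, we get in both cases
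\[
R^{-1}E|g|^2\le CR^{3/2}\bigl(E^{-1}|f|^2+|fg|\bigr)\quad\text{at }t=R .
\]
Hence $f(R)\ne0$, and $\tau=g/f$ satisfies $E|\tau|\le R^3$ at $t=R$.

By \eqref{fg}, $E|\tau'|\le\theta(1+E|\tau|)^2$. Integrate downward from $R$. As long as $E|\tau|\le2R^3$, we have
\[
E(t)|\tau(t)|\le R^3E(t)/E(R)+C\ep_nR^{10}.
\]
By continuity this holds on all of $[0,R]$, and it gives $E|\tau|\le1$ on $[0,3R/4]$. Integrating again from $3R/4$, we find for $t\le R/2$ that
\[
|\tau(t)|\le\frac1{E(3R/4)}+4\int_t^\infty\frac\theta E\le C\,\frac{\theta(t)}{E(t)} .
\]
Here we used $E(R/2)/E(3R/4)\le1/n$. Also $|f'|\le2\theta|f|$ on $[0,R/2]$. Altogether,
\begin{equation}\label{rec}
v=f(0)\Bigl(\mathbf r+O\bigl(\ep_n(1+t)^5E^{-1/2}\bigr)\Bigr),\qquad 0\le t\le R/2 .
\end{equation}

Let $f_0\in\R$ and $\tilde f_0\in\C$ be the values of $f(0)$ in the two cases. The first identity in \eqref{norm} gives $f_0\tilde f_0=1+O(\ep_n)$. Hence $f_0\tilde\varphi(0)=\mathbf b(0)-i\pi\mathbf a(0)+O(\ep_n)$. Taking imaginary parts and using the second identity, we get $f_0^2=1+O(\ep_n)$. After replacing $Y$ by $-Y$ if necessary, $f_0=1+O(\ep_n)$.

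On $[-R,0]$ both $\mathbf a$ and $\mathbf b$ are $O((1+|x|)^{1/4})$. Variation of constants and Gronwall's inequality give $\varphi=\mathbf a+O(\ep_n(1+|x|)^5)$ there. With \eqref{rec} and the differential equation,
\[
|\varphi-\mathbf a|+|\varphi'-\mathbf a'|\le C\ep_ne^{-x},\qquad -R\le x\le R/2 .
\]
Insert this in \eqref{Kphi}, writing the numerator as $[\varphi(x)-\varphi(y),\varphi(y)]$ when $|x-y|\le1$. Since $K_{\Ai}(x,y)=[\mathbf a(x),\mathbf a(y)]/(x-y)$, we obtain
\begin{equation}\label{final}
|\wh K_n(x,y)-K_{\Ai}(x,y)|\le C\ep_ne^{-x-y}
\end{equation}
for $x,y\in[-R,R/2]$.

\subsection{The right tail}

We claim that
\begin{equation}\label{tail}
\wh K_n(x,x)\le Ce^{-cx^{3/2}},\qquad x\ge0 .
\end{equation}
For $x\ge\rho/(2h)$ this follows from Lemma \ref{crude} and \eqref{phipos}, since $\wh K_n$ vanishes beyond $2d/h$.

For $0\le x\le\rho/(2h)$, consider the line $\zeta=x+4ic_n$, on which $\IM z=\eta$. The last bound in \eqref{univ} gives
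\[
\frac d{dx}\log|\varphi(x+4ic_n)|=\frac{\RE u}{c_n\sqrt h}+O(1).
\]
By \eqref{usq}, $|\arg u^2|\le2\pi/3$, so $|\RE u|\ge c|z|^{1/2}$. Thus, beyond a fixed $x_0$, the derivative has modulus at least $c\sqrt x$ and constant sign. By Gronwall's inequality on vertical segments, $\varphi(x+4ic_n)\to\mathbf a(x+4i)$ for each fixed $x$. This limit decays as $x\to\infty$, so the sign is negative. Therefore $|\varphi(x+4ic_n)|\le Ce^{-cx^{3/2}}$.

The $p_j$ have real zeros, so $k(\RE z,\RE z)\le k(z,\bar z)=I_p/\eta\le|\bp(z)|^2/\eta$. With \eqref{smooth2} this gives $\wh K_n(x,x)\le C|\varphi(x+4ic_n)|^2$, which proves \eqref{tail}.

It follows that $\wh K_n(x,x)\le Ce^{-2x}$ for $x\ge-R$, and $\wh K_n(x,x)\le n^{-2}e^{-2x}$ for $x\ge R/2$. The same bounds hold for $K_{\Ai}$. By Cauchy--Schwarz, \eqref{final} extends to all $x,y\ge-\log n$. By \eqref{compare}, it holds for the original truncated weight too. Lemma \ref{reduce} completes the proof. \qed

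\section{Sharpness}

We return to the original coordinates, with the edge at $1$. Put $r(\alpha)=\MM_\alpha(\alpha,\alpha)=(\log F_{TW})'(\alpha)$. By \cite{TW}, $r(\alpha)=\int_\alpha^\infty q^2$, where $q>0$ is the Hastings--McLeod function. So $r$ is real analytic, $r'<0$, and $r$ decays rapidly at $+\infty$. In particular $r'$ and $(\alpha r)'$ are linearly independent on every interval.

For a regular polynomial $V$, neither smoothing nor truncation is needed. Sections 4 and 5 apply with $w=w_n$, $U_\eta=V$, $\Lambda=V'$ and $s=3$; the far tail is covered by Lemma \ref{crude}, since $\phi\ge c(x-1)^{3/2}$ on $(1,\infty)$. In this case
\begin{equation}\label{Qpoly}
Q(z)=\frac14V'(z)^2-\frac1n\,\mathbb E\tr f_z(M),\qquad f_z(x)=\frac{V'(z)-V'(x)}{z-x}.
\end{equation}
Indeed, by \eqref{dbar} the difference of the two sides is an entire function of size $O(|\IM z|^{-1}+|\IM z|^{-2})$. It vanishes, as one sees by multiplying by $(\rho^2-z^2)^2$, applying the maximum principle on $D_\rho$, and letting $\rho\to\infty$. For GUE, $V=2x^2$, we get $Q=4(z^2-1)$. So for GUE the standard scaling $b_n=1$, $c_n=2$ achieves the rate $n^{-2/3}$.

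\subsection{Proof of Theorem \ref{T3}(a)}

The equilibrium measure is that of GUE. Let $e_n=n^{1-2s/3}$, and suppose that $(b_n,c_n)$ achieves a rate $o(e_n)$. A point $x$ in this scaling is the point $x'=\gamma_nx+\beta_n$ in the standard one, where $\gamma_n=2/c_n\to1$ and $\beta_n=2n^{2/3}(b_n-1)$.

Integrate the identity
\[
\frac d{d\alpha}\log\PP\Bigl(\lambda_1\le b_n+\frac\alpha{c_nn^{2/3}}\Bigr)=\wh L_{n,\alpha}(\alpha,\alpha)
\]
over $[0,\delta n^{2/3}]$. With Lemma \ref{crude} this gives $\PP(\lambda_1\le b_n)\to F_{TW}(0)\in(0,1)$. The ensemble has density at most $1/\PP_{GUE}(\lambda_1\le1)\le C$ with respect to GUE. So $n^{2/3}(\lambda_1-1)$ is tight, and $\beta_n$ is bounded.

For $\alpha$ sufficiently negative we therefore have $\alpha'<0$ for all large $n$. By \eqref{BS} and the GUE case, for fixed $x\ge\alpha$,
\begin{equation}\label{exa}
\wh L_{n,\alpha}(x,x)=\exp\bigl(-2^{-s}e_n(x')_+^s\bigr)\bigl(\gamma_n\MM_{\alpha'}(x',x')+O(n^{-2/3})\bigr).
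\end{equation}
At $x=\alpha$ this yields $\gamma_nr(\gamma_n\alpha+\beta_n)=r(\alpha)+o(e_n)$. As $r$ is strictly monotone, $\beta_n\to0$. The independence of $r'$ and $(\alpha r)'$ then gives $|\beta_n|+|\gamma_n-1|=o(e_n)$. Now \eqref{exa} at $x=1$ says that $\exp(-2^{-s}e_n(1+o(1)))=1+o(e_n)$, which is false. \qed

\subsection{Proof of Theorem \ref{T3}(b)}

Let $\Omega\ne\frac12$ be the mass of the right band, and $\mathcal R$ the monic quartic vanishing at the four endpoints. We use the known fluctuation formula for regular two-cut potentials \cite{BG,CFWW}. For real $f$, smooth, bounded and analytic near the support, and for real $t$,
\[
\log\mathbb E\,e^{t\tr f(M)}=tn\int f\,d\mu_V+\log\frac{\vartheta(n\Omega+t\Upsilon(f))}{\vartheta(n\Omega)}+t^2\Sigma(f)+o(1).
\]
Here $\vartheta(x)=\sum_{j\in\mathbb Z}e^{-\kappa j^2+2\pi ijx}$ for some $\kappa>0$, and $\Sigma(f)$ is a constant. The real number $\Upsilon(f)$ is a fixed nonzero multiple of $\oint f\mathcal R^{-1/2}dz$, taken around the support.

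The left side is convex in $t$, so we may differentiate at $t=0$ along subsequences on which $n\Omega$ converges modulo $1$. Lemma \ref{crude} lets us cut off a polynomial away from the support. Thus for polynomial $f$,
\[
\mathbb E\tr f(M)-n\int f\,d\mu_V=\Upsilon(f)\,\frac{\vartheta'}\vartheta(n\Omega)+o(1).
\]
By \eqref{Qpoly}, the scaling constructed in Section 4 therefore satisfies
\[
c_n=c_V+O(1/n),\qquad n(b_n-1)=c_V^{-3}\,\Upsilon(f_1)\,\frac{\vartheta'}\vartheta(n\Omega)+o(1).
\]
We have $\oint f_1\mathcal R^{-1/2}dz=\oint V'(z)(z-1)^{-1}\mathcal R^{-1/2}dz$. By the standard formula for the equilibrium density \cite{DKMVZ}, this is a nonzero multiple of $\lim_{t\downarrow0}\psi_V(1-t)/\sqrt t$. So $\Upsilon(f_1)\ne0$. The real zeros of $\vartheta'$ are the points of $\frac12\mathbb Z$, and $\Omega\notin\frac12\mathbb Z$. Hence $\vartheta'(n\Omega)$ does not tend to zero.

It follows that $\beta_n=c_Vn^{2/3}(b_n-1)$ satisfies $0<\limsup n^{1/3}|\beta_n|<\infty$. By Theorem \ref{T2}, the kernel in the standard scaling is
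\[
\wh L_{n,0}(x,x)=\MM_{-\beta_n}(x-\beta_n,x-\beta_n)+O(n^{-2/3}).
\]
The derivative of $\MM_\beta(x+\beta,x+\beta)$ at $\beta=0$ is continuous in $x$, and it equals $r'(0)\ne0$ at $x=0$. This proves the claim. \qed

\subsection{Proof of Theorem \ref{T3}(c)}

Let $X\subset[-4,-3]$ be a translate of the middle-thirds Cantor set. Let $\mu_*$ be the average of the Cantor measure on $X$ and the semicircle law on $[-1,1]$. Its potential $G_*(z)=\int\log|z-x|\,d\mu_*$ is continuous. With $\phi_{GUE}$ the function \eqref{EL} for $V=2x^2$, put
\[
V_*=2G_*+\tfrac12\phi_{GUE}\mathbf 1_{x>0}+\min(x+5,0)^2 .
\]
This function is analytic near $1$. Take a continuous $\chi:\R\to[0,1]$, equal to $1$ on $X$ and supported in $[-5,-2]$. For positive numbers $d_j$, set
\[
V=V_*+\chi\sum_{j\ge1}2^{-j}\min\bigl(1,\operatorname{dist}(x,X)/d_j\bigr).
\]
For any choice of the $d_j$, this $V$ has equilibrium measure $\mu_*$ and satisfies the hypotheses in (c).

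Let $V_k$ be obtained from $V$ by replacing the minimum by $1$ for all $j>k$. Let $\mu_k$ and $G_k$ be its equilibrium measure and the function \eqref{EL}. Since $2G_*\le V_k=2G_k$ on $\supp\mu_k$, the maximum principle gives $G_k\ge G_*$. The two functions are not identical, because $V_k>2G_*$ on $X\subset\supp\mu_*$.

Suppose that $\supp\mu_k\subset(-\infty,1]$. Then $G_k-G_*$ is positive and harmonic off $(-\infty,1]$. Harnack's inequality in the variable $\sqrt{z-1}$ gives $(G_k-G_*)(1+t)\ge c\sqrt t$ for small $t>0$. This contradicts $2(G_k-G_*)\le V_k-2G_*=O(t^{3/2})$. Hence $\mu_k(1,\infty)>0$.

By convergence of the empirical measure, there is an $n_k\ge k$ such that the ensemble of size $n_k$ with potential $V_k$ has
\[
\PP(\lambda_1>1+\theta_{n_k})>1-1/k .
\]
Since $X$ is a null set, $V-V_k\to0$ boundedly and almost everywhere as $\sup_{j>k}d_j\to0$. So the same inequality holds for $V$ once all $d_j$ with $j>k$ are small enough. As $V_k$ depends only on $d_1,\dots,d_k$, the $d_j$ can be chosen inductively to meet all these conditions. \qed

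\end{document}
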